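\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbf F}
\newcommand{\Pinv}{\mathbf P_{\mathrm{inv}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Invariable generation with a random element]{Invariable generation of a finite simple group with a random element: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni and McKemmie proved that every nonabelian finite simple group has an element which, together with a random element, generates the group invariably with probability at least an absolute positive constant. We give a short proof. It uses neither the Fulman--Guralnick estimates for derangements nor any list of maximal subgroups of exceptional groups. Groups of Lie type of bounded rank are treated all at once: a generic element of a maximally split torus and a generic element of a Coxeter torus generate invariably. In large rank, we count elements whose maximal torus corresponds to a permutation with a long cycle.
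\end{abstract}

\maketitle

\section{Introduction}

Two elements $x,y$ of a finite group $G$ \emph{invariably generate} $G$, written $\gen{x,y}_I=G$, if every conjugate of $x$ generates $G$ together with every conjugate of $y$. The notion goes back to Dixon's work \cite{Dix} on the computation of Galois groups. Let $\Pinv(G,x)$ be the proportion of $y\in G$ such that $\gen{x,y}_I=G$. Our purpose is to give a short proof of the following theorem of Garzoni and McKemmie \cite[Theorem 1.1]{GMcK}.

\begin{theorem}\label{t:main}
There is an absolute constant $\epsilon>0$ such that, in each nonabelian finite simple group $G$, some element $x$ has $\Pinv(G,x)\geq\epsilon$.
\end{theorem}

For groups of Lie type of bounded rank we prove more. The parameter $q$ below is the usual one, and is recalled in Section \ref{s:bounded}.

\begin{theorem}\label{t:bounded}
Let $G$ be a finite simple group of Lie type with parameter $q$, and let $W$ be the Weyl group of the ambient algebraic group. If $q$ is large enough in terms of the rank, then $G$ has subsets $A$ and $B$, each of size at least $|G|/(2|W|)$, such that $\gen{x,y}_I=G$ for all $x\in A$ and $y\in B$.
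\end{theorem}

In particular, two random elements of such a group generate it invariably with probability at least $1/(4|W|^2)$. This recovers the qualitative content of \cite[Theorem 1.4]{GMcK}. We do not reprove the finer estimates in \cite[Theorems 1.2, 1.4 and 1.5]{GMcK}.

\subsection{Context}
By work of Guralnick--Malle \cite{GM1} and Kantor--Lubotzky--Shalev \cite{KLS}, each nonabelian finite simple group has an invariably generating pair. So in Theorem \ref{t:main} finitely many groups may be ignored, and we take advantage of this, as does \cite{GMcK}.

The proof in \cite{GMcK} chooses elements with few maximal overgroups, and bounds the union of the conjugates of these overgroups. The bounds come from refinements of the {\L}uczak--Pyber theorem \cite{EFK} and from the series of papers, ending with \cite{FG}, in which Fulman and Guralnick settled the Boston--Shalev conjecture. In bounded rank, the result is deduced from a stronger one, which is proved family by family using the classification of subgroups of maximal rank (see \cite{LSS}) and tables of overgroups of tori. None of these ingredients is quoted here.

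\subsection{Methods}
In each case we write down an element $x$ and a large set of elements $y$, both described by properties invariant under conjugation, and prove directly that $\gen{x,y}=G$. For alternating groups this follows from Jordan's theorem on prime cycles, which is used in a similar way in \cite[Lemma 5.2]{KLS}.

In bounded rank, the main point is that a maximally split torus and a Coxeter torus always generate the ambient algebraic group. This comes down to a lemma on reflection groups (Lemma \ref{l:weyl}), which covers twisted groups and small characteristics with no extra work. We then pass from the tori to their generic elements by a theorem of Larsen and Pink \cite{LP}. The idea of reading invariable generation off the Weyl group is taken from \cite{GMcK}, where our pair of tori occurs for $\PSL_2(q)$ and $G_2(3^a)$. For an earlier use of \cite{LP} in random generation, see \cite{BGGT}.

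In large rank, $x$ has two large blocks, like the elements of Guralnick and Kantor \cite{GK}, and the characteristic polynomial of $y^2$ has a very large irreducible factor of odd degree. Comparing dimensions shows that $\gen{x,y}$ is irreducible. The theorem of Guralnick, Penttila, Praeger and Saxl \cite{GPPS} on primitive prime divisors then plays the part of Jordan's theorem. We count the elements $y$ by the method of Niemeyer and Praeger \cite{NP}.

The theorems of \cite{LP} and \cite{GPPS}, stated as Theorems \ref{t:LP} and \ref{t:GPPS}, are the only deep results on subgroups of groups of Lie type that we need. The second depends on the classification of finite simple groups, and the first does not.

\section{Alternating groups}

\begin{theorem}\label{t:alt}
If $n$ is large, then $\Pinv(A_n,x)\geq 1/6$ for some $x\in A_n$.
\end{theorem}

\begin{proof}
Choose a prime $\ell$ with $n/2<\ell<2n/3$. Let $x\in A_n$ consist of an $\ell$-cycle together with one cycle of length $n-\ell$ if $n-\ell$ is odd, or two cycles of length $(n-\ell)/2$ if $n-\ell$ is even. Let $y\in A_n$ have a cycle of length $k$, where $5n/6\leq k\leq n-2$. The proportion of such $y$ is $\sum_k 1/k$, which tends to $\log(6/5)>1/6$.

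Every cycle of $x$ is longer than $n/6$, so $H=\gen{x,y}$ has no orbit avoiding the long cycle of $y$. Thus $H$ is transitive. A power of $x$ is an $\ell$-cycle. The order of an imprimitive transitive group of degree $n$ has no prime divisor above $n/2$, so $H$ is primitive. By Jordan's theorem, a primitive group containing a cycle of prime length at most $n-3$ contains $A_n$. Hence $H=A_n$. Only the cycle types of $x$ and $y$ were used, so $\gen{x,y}_I=A_n$.
\end{proof}

\section{Groups of Lie type of bounded rank}\label{s:bounded}

Let $X$ be a simple algebraic group of adjoint type over $\overline{\F}_p$, with root system $\Phi$ of rank $r$ and Weyl group $W$. Let $F$ be a Steinberg endomorphism of $X$, and put $G=(X^F)'$. In this section implied constants depend only on $\Phi$. We recall some standard facts; see \cite[Sections 22, 24 and 25]{MT}.

Let $T$ be an $F$-stable maximal torus with character group $\Lambda$, and give $E=\Lambda\otimes\mathbf R$ the $W$-invariant inner product in which short roots have length $1$. All roots then have length at most $\sqrt3$. The map $\chi\mapsto\chi\circ F$ sends each root to $p^a$ times a root, for some $a\geq0$. On $E$ it equals $q\theta_T$, where $\theta_T$ is an isometry normalizing $W$, and the \emph{parameter} $q>1$ does not depend on $T$. (For Suzuki and Ree groups $q$ is irrational.) The Sylow $p$-subgroups of $X^F$ have order $q^{|\Phi|/2}$. We assume $q>3$, so that $G$ is simple and $|X^F:G|$ is prime to $p$ and at most $r+1$.

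\subsection{Maximal tori and the Weyl group}
Identify all maximal tori by conjugation in $X$. Then $\theta_T$ is well defined up to $W$-conjugacy. As $T$ varies, it runs through a coset $W\sigma$, where $\sigma$ preserves a chamber $D$ of $W$.

The map $\sigma$ permutes the unit vectors $e_1,\dots,e_r$ in the directions of the simple roots. Number them so that $e_1,\dots,e_d$ represent the orbits; the fixed space of $\sigma$ then has dimension $d$. Let $s_i$ be the reflection in $e_i$, and put $c=s_1\cdots s_d$. The torus $T$ is \emph{maximally split} if $\theta_T$ is $W$-conjugate to $\sigma$, and is a \emph{Coxeter torus} if $\theta_T$ is $W$-conjugate to $c\sigma$.

The element $c\sigma$ is a twisted Coxeter element in the sense of Springer \cite[Section 7]{Spr}. Part (i) of the next lemma is well known, and so is part (ii) when $\sigma=1$.

\begin{lemma}\label{l:weyl}
Put $\theta=c\sigma$.
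\begin{enumerate}
\item[(i)] The map $\theta$ fixes no nonzero vector of $E$.
\item[(ii)] Let $R\leq W$ be generated by reflections and normalized by $\theta$. If the coset $R\theta$ contains a $W$-conjugate of $\sigma$, then $R=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\theta v=v$. Then $\sigma v-v=c^{-1}v-v$ lies in the span of $e_1,\dots,e_d$, while its coordinates sum to zero over each $\sigma$-orbit. Hence $\sigma v=v=cv$. Since $e_1,\dots,e_d$ are linearly independent, $cv=v$ forces $v$ to be orthogonal to each of them. As $\sigma v=v$, it is orthogonal to every $e_i$, so $v=0$.

(ii) Let $D'$ be the chamber of $R$ containing $D$. A conjugate of $\sigma$ in $R\theta$ preserves a chamber of $W$, hence also a chamber of $R$. Conjugating by an element of $R$, we find a conjugate $\tau\in R\theta$ of $\sigma$ with $\tau D'=D'$. Write $\theta=u\tau$ with $u\in R$. Then $u$ is a product of $l$ reflections, where $l$ is the number of reflecting hyperplanes of $R$ separating $D'$ from $uD'=\theta D'$. The fixed spaces of $u$ and $\tau$ have dimensions at least $r-l$ and $d$, and they meet trivially by (i). So $l\geq d$.

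These $l$ hyperplanes separate $D$ from $\theta D=cD$. But exactly $d$ reflecting hyperplanes of $W$ do so, namely those of the reflections
\[
s_1,\quad s_1s_2s_1,\quad\dots,\quad s_1\cdots s_{d-1}s_ds_{d-1}\cdots s_1 .
\]
Therefore $R$ contains all of these, and so it contains $s_1,\dots,s_d$. Now $\sigma=c^{-1}\theta$ normalizes $R$, so $R$ contains every simple reflection.
\end{proof}

\begin{lemma}\label{l:tori}
Any maximally split torus $S$ and any Coxeter torus $T$ generate $X$ as an abstract group.
\end{lemma}

\begin{proof}
The group $H=\gen{S,T}$ is closed and connected \cite[Proposition 1.16]{MT}, and it is $F$-stable. The subgroup $R=N_H(T)/T$ of $W$ is normalized by $\theta_T$, and is generated by the reflections in the roots of $H/R_u(H)$. Write $S=hTh^{-1}$ with $h\in H$. Then $h^{-1}F(h)\in N_H(T)$, so conjugation by $h$ identifies $\theta_S$ with an element of $R\theta_T$. Lemma \ref{l:weyl} gives $R=W$. Hence every root of $X$ is a root of $H/R_u(H)$, so $\dim H=\dim X$ and $H=X$.
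\end{proof}

\subsection{Generic elements}
We use the theorem of Larsen and Pink in the following form.

\begin{theorem}[{\cite[Theorems 0.5 and 0.6]{LP}}]\label{t:LP}
There is a finite-dimensional $X$-module $M$, obtained from a representation over $\mathbf Z$ that depends only on $\Phi$, with the following property. If $\Gamma\leq X$ is finite and every $\Gamma$-invariant subspace of $M$ is $X$-invariant, then $(X^{F_1})'\leq\Gamma\leq X^{F_1}$ for some Steinberg endomorphism $F_1$ of $X$.
\end{theorem}

Given an $F$-stable maximal torus $T$, let $\Sigma\subset\Lambda$ consist of $0$, the roots, and the weights of $M$. Call $t\in T^F$ \emph{generic} if $\chi(t)\neq1$ for every nonzero character of the form
\begin{equation}\label{e:generic}
\chi=\lambda-p^j\mu,\qquad \lambda,\mu\in\Sigma,\quad 1\leq p^j\leq3\sqrt q .
\end{equation}
No root is trivial on a generic element $t$. So $C_X(t)^\circ=T$, and $T$ is the only maximal torus containing $t$.

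\begin{lemma}\label{l:generic}
If $q$ is large enough in terms of $\Phi$, then at least $|G|/(2|W|)$ elements of $G$ are generic elements of $X^F$-conjugates of $T$.
\end{lemma}

\begin{proof}
The characters trivial on $T^F$ are those in $(q\theta_T-1)\Lambda$; see \cite[Section 3.2]{Car}. Suppose that $\chi\neq0$ has order $N$ on $T^F$. Then $N\chi=(q\theta_T-1)\psi$ with $0\neq\psi\in\Lambda$, so $N|\chi|\geq(q-1)|\psi|$. Thus $\chi$ is trivial on a proportion $1/N=O(|\chi|/q)$ of $T^F$. For each $j$, there are $O(1)$ characters in \eqref{e:generic}, each of length $O(p^j)$. Summing over $j$, the nongeneric elements form a proportion $O(q^{-1/2})$ of $T^F$.

The index of $T\cap G$ in $T^F$ is at most $|X^F:G|\leq r+1$. So for large $q$ at least half of $T\cap G$ is generic, which gives at least $|T^F||G|/(2|X^F|)$ elements. Finally, $T$ has at least $|X^F|/(|W||T^F|)$ conjugates under $X^F$, and no two of them share a generic element.
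\end{proof}

\subsection{Proof of Theorem \ref{t:bounded}}
Let $A$ and $B$ be the sets of elements of $G$ which are generic in a maximally split torus and in a Coxeter torus, respectively. Both are closed under conjugation, and by Lemma \ref{l:generic} they have the required size. Let $x\in A$ and $y\in B$ lie in the tori $S$ and $T$. We must show that $\Gamma=\gen{x,y}$ equals $G$.

Distinct weights of $M$ take distinct values at $x$, so every $x$-invariant subspace of $M$ is $S$-invariant. The same holds for $y$ and $T$. By Lemma \ref{l:tori}, every $\Gamma$-invariant subspace is $X$-invariant. Theorem \ref{t:LP} now gives a Steinberg endomorphism $F_1$, with parameter $q_1$ say, such that
\[
(X^{F_1})'\leq\Gamma\leq X^{F_1}.
\]
We have $q_1\leq q$, since otherwise $(X^{F_1})'$ would have a $p$-subgroup too large to lie in $X^F$. It remains to prove that $F_1=F$.

As $F_1$ fixes $x$, it stabilizes $S$. Let $\alpha$ be a root of $S$, and write $\alpha\circ F=p^a\beta$ and $\alpha\circ F_1=p^b\gamma$, where $\beta$ and $\gamma$ are roots. Comparing lengths gives $q/\sqrt3\leq p^a\leq\sqrt3\,q$ and $p^b\leq\sqrt3\,q$. Since both endomorphisms fix $x$,
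\[
\alpha(x)=\beta(x)^{p^a}=\gamma(x)^{p^b}.
\]
The character $\alpha-p^b\gamma$ is nonzero, because $q_1>1$, and it is trivial on $x$. So $p^b>3\sqrt q$, and consequently $p^{|a-b|}\leq3\sqrt q$. The character $(p^a\beta-p^b\gamma)/p^{\min(a,b)}$ is therefore of the form \eqref{e:generic}, up to sign. It is trivial on $x$, as $x$ has order prime to $p$, so it must be zero. Thus $\alpha\circ F=\alpha\circ F_1$ for every root $\alpha$, which means that $F=F_1$ on $S$.

In the same way $F=F_1$ on $T$. By Lemma \ref{l:tori} we get $F=F_1$ on $X$, and so $\Gamma=G$. \qed

\section{Groups of Lie type of large rank}

In this section $G$ is one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$, $\Omega^\nu_n(q)$ with $n$ even and $\nu=\pm$, or $\Omega_n(q)$ with $nq$ odd. Here $q=p^f$ is arbitrary, and $n$ exceeds a suitable absolute constant. Invariably generating pairs of $G$ map to invariably generating pairs of the simple group $G/Z(G)$, so it is enough to work in $G$.

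\begin{theorem}\label{t:large}
There is $x\in G$ with $\Pinv(G,x)\geq1/2500$.
\end{theorem}

The natural module $V$ is defined over $K=\F_{q^2}$ in the unitary case, and over $K=\F_q$ otherwise. Put $m=n$ in the linear and unitary cases, and $m=\lfloor n/2\rfloor$ otherwise.

Two families need a little extra care. We say that $G$ has \emph{type $B$} if $G=\Omega_{2m+1}(q)$, or if $G=\Sp_{2m}(q)$ with $q$ even. A \emph{subgroup of sign $\nu$} in such a group is the stabilizer of a nondegenerate hyperplane of type $\nu$ in the first case. In the second case it is the stabilizer of a quadratic form of type $\nu$ that polarizes to the symplectic form.

We will use the following remark twice.
\begin{itemize}
\item[$(\star)$] Let $g$ be a similitude of a nondegenerate bilinear form on $V$. If its characteristic polynomial has an irreducible factor $\phi$ of odd degree $k>1$, then it has an irreducible factor $\phi^*\neq\phi$ of the same degree.
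\end{itemize}
Indeed, the eigenvalues of $g$ are permuted by $\lambda\mapsto\mu/\lambda$, where $\mu\in K$ is the multiplier. If this involution preserved the set of $k$ roots of $\phi$, it would fix one of them, and that root would have degree at most $2$.

\subsection{Maximal tori in classical groups}
Let $I$ be the group of fixed points of $\GL_n$, $\Sp_n$ or the connected group $\SO_n$ under the Frobenius map defining $G$. Then $G\trianglelefteq I$, and $I/G$ is cyclic of order dividing $q^2-1$. When nontrivial, this quotient is detected by the determinant or the spinor norm.

We recall the description of the maximal tori $T_w$ of $I$, for $w\in W\sigma$; see for instance \cite{NP}. In the linear and unitary cases $W\sigma$ is identified with $S_m$, and a $j$-cycle is given the sign $+$ and $(-1)^j$, respectively. In the other cases $W\sigma$ is the set of signed permutations of $m$ points, restricted to those whose cycles have sign product $\nu$ when $G=\Omega^\nu_{2m}(q)$.

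The torus $T_w$ is a direct product, with a cyclic factor $C_{j,\eta}$ of order $q^j-\eta$ for each cycle of length $j$ and sign $\eta$. Each factor acts on its own \emph{block} of $V$, and $V$ is the direct sum of the blocks, together with a fixed nondegenerate line when $G=\Omega_{2m+1}(q)$. View $C_{j,\eta}$ as a subgroup of $\overline{\F}_p^{\,*}$. The eigenvalues of $\lambda\in C_{j,\eta}$ on its block are
\[
\lambda^{q^i}\ \text{(linear)},\qquad \lambda^{(-q)^i}\ \text{(unitary)},\qquad \lambda^{\pm q^i}\ \text{(other cases)},\qquad 0\leq i<j.
\]
In type $B$, the factor $C_{j,\eta}$ preserves a quadratic form of type $\eta$ on its block. So $T_w\cap G$ lies in a subgroup whose sign is the product of the signs of the cycles.

For $j>6$, Zsigmondy's theorem gives a prime $\ell_{j,\eta}$ modulo which $p$ has order $fj$ if $\eta=+$, and $2fj$ if $\eta=-$. This prime is odd and divides $|C_{j,\eta}|$, but not $q^2-1$. Call $\lambda\in C_{j,\eta}$ \emph{primitive} if $\ell_{j,\eta}$ divides its order; then $\lambda^2$ is also primitive. The list of eigenvalues shows that a primitive element is irreducible on its block if $G$ is linear or $\eta=-$. Otherwise it has two composition factors of equal dimension there.

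The next formula comes from Steinberg's theorem that a finite reductive group has as many unipotent elements as rational maximal tori, applied to centralizers. It goes back to Lehrer \cite{Leh} and to Isaacs, Kantor and Spaltenstein \cite{IKS}.

\begin{lemma}[{\cite[Theorem 1.3]{NP}}]\label{l:average}
Let $Q\subseteq I$ be closed under conjugation, and suppose that an element lies in $Q$ if and only if its semisimple part does. Then
\[
\frac{|Q|}{|I|}=\frac1{|W|}\sum_{w\in W\sigma}\frac{|Q\cap T_w|}{|T_w|}.
\]
\end{lemma}

\subsection{The elements $y$}
Let $Y$ be the set of $y\in G$ such that:
\begin{itemize}
\item[(Y1)] the characteristic polynomial of $y^2$ has an irreducible factor $\phi$ of multiplicity one and of odd degree $k$, with $9m/10<k<m$;
\item[(Y2)] if $G$ has type $B$, then $1$ is a root of this polynomial with multiplicity exactly $n-2m$.
\end{itemize}

\begin{lemma}\label{l:count}
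We have $|Y|\geq|G|/1250$.
\end{lemma}

\begin{proof}
Lemma \ref{l:average} applies to $Y$. Fix an odd $k$ with $9m/10<k<m$. With probability at least $1/(2k)$, a uniform $w\in W\sigma$ has a $k$-cycle, which is moreover positive if $G$ is symplectic or orthogonal. These events are disjoint for different $k$. Condition on this event, and let $C$ be the factor of $T_w$ belonging to the $k$-cycle.

The group $C$ maps onto $I/G$. Indeed, the determinant of $\lambda\in C$ is $\lambda^{(q^k-1)/(q-1)}$ in the linear case and $\lambda^{(q^k+1)/(q+1)}$ in the unitary case. In the orthogonal case with $q$ odd, its spinor norm is $\lambda^{(q^k-1)/(q-1)}$ modulo squares \cite[Section 4.1]{KL}. So $|T_w:T_w\cap G|=|I:G|$, and we need to bound below the probability that a uniform $t\in T_w\cap G$ lies in $Y$.

By the same surjectivity, the components of $t$ outside $C$ are uniform and independent. Given these, the component in $C$ is uniform on a coset of $C\cap G$. The order of $C\cap G$ is divisible by the Zsigmondy prime $\ell$ attached to $C$, so this component is primitive with probability at least $1-1/\ell\geq1/2$. When it is primitive, $t$ satisfies (Y1). For on the block of $C$ the characteristic polynomial of $t^2$ is irreducible of degree $k$, or by $(\star)$ is a product of two distinct such polynomials; and the rest of $V$ has dimension less than $k$.

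In type $B$, condition (Y2) also holds provided that no other component of $t$ equals $\pm1$. The rest of $w$ is a uniform signed permutation of $m-k$ points, so its cycles have independent uniform signs. The component of a $j$-cycle equals $\pm1$ with probability
\[
\frac{\gcd(2,q-1)}2\left(\frac1{q^j-1}+\frac1{q^j+1}\right)\leq\frac34\cdot2^{1-j}.
\]
The number $c_j$ of $j$-cycles has mean at most $1$, and $1-\frac34s\geq4^{-s}$ for $0\leq s\leq1$. By Jensen's inequality, the probability that no component equals $\pm1$ is at least
\[
\mathbf E\big[4^{-\sum_jc_j2^{1-j}}\big]\geq4^{-\sum_j2^{1-j}}=\frac1{16}.
\]
In all cases, then, $|Y|/|G|\geq\sum_k1/(64k)$. As $m\to\infty$ this sum tends to $\log(10/9)/128>1/1250$.
\end{proof}

Suppose that $G$ has type $B$. An element $g$ satisfying (Y2) cannot lie in subgroups of both signs. If $n$ is odd, the only nondegenerate line that $g$ can stabilize is the fixed line of $g^2$. If $n$ is even, two $g$-invariant quadratic forms with the same polarization differ by the square of a $g$-invariant linear form, which must be zero.

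So in type $B$ we may choose a sign $\nu$ such that at most half of the elements of $Y$ lie in a subgroup of sign $\nu$. Let $Y_0$ consist of the other elements of $Y$. If $G$ does not have type $B$, put $Y_0=Y$. In all cases $Y_0$ is closed under conjugation and $|Y_0|\geq|G|/2500$.

\subsection{The element $x$}
By the prime number theorem for arithmetic progressions, there is a prime $a\equiv1\pmod{15}$ such that
\[
\frac{3n}5<e<\frac{2n}3,\qquad\text{where $e=a$ if $G$ is unitary and $e=2a$ otherwise.}
\]
These inequalities imply $a\nmid n$. Take $w\in W\sigma$ with exactly two cycles. The first has length $2a$ if $G$ is linear, and otherwise is negative of length $a$, so its block has dimension $e$. In type $B$ and for $\Omega^\nu_{2m}(q)$, choose the sign of the second cycle so that the product of the signs is $\nu$.

Let $x\in T_w$ have a component of order $\ell_{j,\eta}$ in each of the two factors $C_{j,\eta}$. Its order is prime to $|I:G|$, so $x\in G$. It has the following properties.
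\begin{itemize}
\item[(X1)] One composition factor of $x$ on $V$ has dimension $e$. All the others have dimension greater than $n/6-1$, apart from one nondegenerate fixed line when $G=\Omega_{2m+1}(q)$.
\item[(X2)] In type $B$, the element $x$ satisfies (Y2) and lies in a subgroup of sign $\nu$. Hence it lies in no subgroup of sign $-\nu$.
\item[(X3)] The order of $x$ is divisible by a prime $\ell>2e+1$ modulo which $p$ has order $2af$. In particular $|K|$ has order $e$ modulo $\ell$.
\end{itemize}
For (X3), take the prime attached to the first cycle. It satisfies $\ell\equiv1\pmod{2a}$. Since $3\mid2a+1$ and $5\mid4a+1$, we get $\ell\geq6a+1>2e+1$.

\subsection{Proof of Theorem \ref{t:large}}
The following is the main theorem of \cite{GPPS} in the case of a large prime, as extracted in \cite[Theorem 2.2]{GM2}. For the normality in (i), see \cite[Example 2.1]{GPPS}.

\begin{theorem}\label{t:GPPS}
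Let $V$ have dimension $n\geq10$ over a finite field $K$. Let $\ell$ be a prime modulo which $|K|$ has order $e$, where $n/2<e\leq n$ and $\ell>2e+1$. If $H\leq\GL(V)$ is irreducible and $\ell$ divides $|H|$, then one of the following holds:
\begin{enumerate}
\item[(i)] $H$ has a normal subgroup $\SL(V)$, or $\SU(V)$, $\Sp(V)$ or $\Omega(V)$ with respect to some nondegenerate form;
\item[(ii)] $H$ acts semilinearly on $V$ over an extension of $K$ whose degree is greater than $1$ and divides $\gcd(n,e)$;
\item[(iii)] $H$ is conjugate to a subgroup of $K^*\GL_n(K_0)$ for a proper subfield $K_0$ of $K$.
\end{enumerate}
\end{theorem}

Let $y\in Y_0$ and $H=\gen{x,y}$. As $Y_0$ is closed under conjugation, it suffices to prove that $H=G$. In type $B$, property (X2) and the definition of $Y_0$ show that
\begin{equation}\label{e:sign}
\text{$H$ lies in no subgroup of either sign.}
\end{equation}

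We first show that $H$ is irreducible. Suppose that $0<U<V$ is $H$-invariant. One of $U$ and $V/U$, call it $U_0$, does not involve the $e$-dimensional composition factor of $x$. Then $\dim U_0<2n/5<k$. So the characteristic polynomial of $y^2$ on $U_0$ is prime to $\phi$, and also to $\phi^*$ in the symplectic and orthogonal cases. Hence $\dim U_0$ is at most $n-k$ in the linear and unitary cases, and at most $n-2k$ in the others. Either way,
\[
\dim U_0<n/10+1\leq n/6-1.
\]
By (X1), this forces $G=\Omega_{2m+1}(q)$ and $\dim U_0=1$. Then $H$ stabilizes a line, namely $U$ or $U^\perp$. This must be the nondegenerate fixed line of $x$, contrary to \eqref{e:sign}.

By (X3), Theorem \ref{t:GPPS} now applies to $H$. Case (iii) is impossible: for $i\leq n$ we have $|K_0|^i\leq|K|^{n/2}<|K|^e=p^{2af}$, so $\ell$ does not divide $|K^*\GL_n(K_0)|$. In case (ii) the degree is $2$, because $a\nmid n$. Then $y^2$ is linear over the quadratic extension of $K$, so the kernel of $\phi(y^2)$ has even dimension over $K$. But this dimension is $k$, which is odd.

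So case (i) holds; let $N$ be the normal subgroup that it provides. We make two observations.
\begin{itemize}
\item If $G$ is not unitary, then $N$ is not unitary. Otherwise $q=q_0^2$ and $H\leq K^*\GU_n(q_0)$. Modulo $\ell$ the order of $q_0$ is $4a$, so the order of $-q_0$ is also $4a>n$. Hence $\ell$ does not divide $|K^*\GU_n(q_0)|$, a contradiction.
\item If $G$ is linear or unitary, then $N$ is neither symplectic nor orthogonal. Otherwise $y^2$ is a similitude of a bilinear form, which contradicts $(\star)$ because $2k>n$.
\end{itemize}
Since $N\leq G$, these give $N=G$ in the linear and unitary cases. In the remaining cases they show that $N$ is symplectic or orthogonal. Being absolutely irreducible, $N$ preserves only one bilinear form up to scalars, and at most one quadratic form with a given polarization. So $N=G$, unless $q$ is even, $G=\Sp(V)$ and $N=\Omega(V)$. In that event $H$ preserves the quadratic form of $N$, by the same uniqueness, and this contradicts \eqref{e:sign}. Therefore $H=G$. \qed

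\medskip
We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorems \ref{t:alt} and \ref{t:large} deal with the alternating groups of degree $n$ and the classical groups of dimension $n$, for all $n$ above an absolute constant. The remaining groups of Lie type involve only finitely many root systems. For each of these, Theorem \ref{t:bounded} gives $\Pinv(G,x)\geq1/(2|W|)$ for some $x$, with finitely many exceptional groups $G$. By the classification of finite simple groups, only finitely many groups are left. Each has an invariably generating pair $x,y$ by \cite{GM1,KLS}, and then $\Pinv(G,x)\geq1/|G|$.
\end{proof}

\end{document}
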